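\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\g}{\mathfrak g}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ii}{\mathcal I}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\operatorname{id}}
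\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Mpc}{M_{\mathrm{pc}}}
\newcommand{\Mlc}{M_{\mathrm{lc}}}

\begin{document}

\title[Periods and precontact groupoids]{Periods and precontact groupoids of Dirac-Jacobi bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The source-simply connected groupoid of an integrable Dirac-Jacobi structure is known to be a precontact groupoid. We replace both hypotheses, integrability and simple connectedness, with necessary and sufficient conditions. We show that a Dirac-Jacobi structure, with arbitrary singularities, is integrable if and only if the spherical periods of its locally conformal presymplectic leaves contain no non-zero $C^1$-small local section. We also determine which source-connected integrations are precontact groupoids. In particular, if precontact points are dense, then the structure is always integrable and has a terminal precontact groupoid. If, in addition, no leaf is open, then all source-connected integrations are precontact. The period criterion has a version for Dirac and Poisson manifolds.
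\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Dirac-Jacobi structure on a line bundle $L\to M$ is an involutive, maximal isotropic subbundle $\fL$ of $DL\oplus J^1L$, where $DL$ is the Atiyah algebroid of $L$ \cite{V}. The notion extends Wade's $\mathcal E^1(M)$-Dirac structures \cite{W}, and it includes Jacobi brackets, precontact distributions and Dirac structures. The bundle $\fL$ is a Lie algebroid acting on $L$. Each of its leaves is either precontact or locally conformal presymplectic (lcps).

Vitagliano's integration theorem \cite[Theorem 10.11]{V} says that, \emph{if} $\fL$ is integrable, then its \emph{source-simply connected} groupoid is a precontact groupoid. The case of a trivial line bundle is due to Iglesias-Ponte and Wade \cite{IW}, and the case of Jacobi brackets to Crainic and Zhu \cite{CZ} and to Crainic and Salazar \cite{CS}. Maglio, Tortorella and Vitagliano later extended the correspondence to twisted structures and $+1$-shifted contact groupoids, under the same two hypotheses \cite{MTV}. Two questions are left: which Dirac-Jacobi structures are integrable, and which of their integrations are precontact?

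The first question has an answer in terms of Lie algebroids: the monodromy groups of Crainic and Fernandes must be uniformly discrete \cite{CF03}. It is also known that integrability is unaffected by Poissonization and Dirac-ization \cite{CZ,IW}. However, the monodromy of a singular leaf involves a possibly non-abelian isotropy Lie algebra, and it is hard to compute. Criteria in terms of the geometry of the leaves are available under extra assumptions. For \emph{regular} Poisson manifolds the obstruction is the transverse variation of the symplectic area of spheres \cite{AH,CF04}. For an \emph{integrable} Poisson manifold, integrability as a Jacobi manifold is governed by certain period groups \cite{CZ}. Finally, Debord proved that a Lie algebroid whose anchor is injective on a dense set is integrable \cite{D}. Through Dirac-ization, this covers Dirac-Jacobi bundles whose \emph{open} precontact leaves are dense.

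In this paper we answer both questions for all Dirac-Jacobi bundles. Let $\Per_x\subset L_x$ be the group of integrals of the lcps form over spheres in the leaf through $x$, with $\Per_x=0$ on precontact leaves. We prove the following.
\begin{itemize}
\item $\fL$ integrates to a precontact groupoid if and only if the zero section of $J^1L$ has a neighborhood $U$ such that every smooth local section of $L$ with values in $\Per$ and first jet in $U$ is zero (Theorem \ref{theor:per}). Thus the subset $\Per\subset L$ alone decides integrability.
\item A source-connected integration of $\fL$ is a precontact groupoid if and only if it acts on $L$ over the open precontact leaves, and certain loop integrals are holonomic over the regular, non-open lcps leaves (Theorem \ref{theor:conn}). The remaining leaves impose no condition.
\item If precontact points are dense, then $\fL$ is integrable, whatever the codimension of the leaves, and there is a terminal precontact integration. If, moreover, no leaf is open, then every source-connected integration is precontact (Theorem \ref{theor:gen}). For this class, both hypotheses of the integration theorem can simply be dropped.
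\end{itemize}
The proofs take the theorems of \cite{V} and \cite{CF03} as input.

The paper is organized as follows. Section \ref{sec:rem} collects what we need from \cite{V}. In Section \ref{sec:dense} we show, with the techniques of \cite{CF03}, that uniform discreteness of the monodromy can be tested over any dense subset. In Section \ref{sec:per} we compute the monodromy at regular points and deduce the period criterion. Section \ref{sec:conn} deals with groupoids that are not source-simply connected, and Section \ref{sec:gen} with the case of dense precontact points. In Appendix \ref{app} we give the period criterion for Dirac and Poisson manifolds. To our knowledge, in the presence of singular leaves it is new in that setting too.

\subsection*{Notation, conventions and terminology}
Manifolds are Hausdorff and second countable, and $\dim M\geq1$. As in \cite{CF03}, the space of arrows of a Lie groupoid may be non-Hausdorff, but source fibers are Hausdorff. Source, target and unit are $s,t,u$, and points of $M$ are identified with units. An \emph{integration} of a Lie algebroid $A$ is a \emph{source-connected} Lie groupoid together with an identification of its Lie algebroid with $A$. The right invariant vector field of $\alpha\in\Gamma(A)$ is $\alpha^r$, the anchor is $\rho$, and $\g_x=\ker\rho_x$ is the isotropy Lie algebra. The sphere $S^2$ is oriented and has a base point $p_0$.

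\section{Reminder on Dirac-Jacobi bundles and precontact groupoids}\label{sec:rem}

Everything in this section is taken from \cite[Sections 2, 4, 5, 10]{V}. Sections of $DL$ are derivations of $L$. We write $\sigma:DL\to TM$ for the symbol and $\one$ for the identity derivation, which spans $\ker\sigma$. The pairing $\langle\Delta,j^1\lambda\rangle=\Delta\lambda$ identifies $J^1L$ with $\operatorname{Hom}(DL,L)$, and $T^\ast M\otimes L$ with the annihilator of $\one$. The $L$-valued forms on $DL$ form a complex $(\Omega^\bullet_L,d_D)$ with a Cartan calculus, in which $d_D\lambda=j^1\lambda$ for $\lambda\in\Gamma(L)$, and $\Ll_\one=\id$. A \emph{regular}, i.e.~fiberwise invertible, morphism of line bundles $F$ pushes forward elements of $DL$ and pulls back forms, and $F^\ast$ commutes with $d_D$.

For $\psi\in\Gamma(J^1L)$ put
\[
\Ss\psi:=j^1\langle\one,\psi\rangle-\psi\in\Omega^1(M,L).
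\]
This is the classical Spencer operator. It satisfies $\Ss(f\psi)=f\Ss\psi+df\otimes\langle\one,\psi\rangle$, and $\Ss\psi=0$ precisely when $\psi$ is \emph{holonomic}, i.e.~of the form $j^1\lambda$.

A \emph{Dirac-Jacobi structure} is a subbundle $\fL\subset DL\oplus J^1L$ which is maximal isotropic for the pairing $((\Delta,\varphi),(\square,\psi))\mapsto\langle\Delta,\psi\rangle+\langle\square,\varphi\rangle$, and whose sections are closed under
\begin{equation}\label{eq:br}
[(\Delta,\varphi),(\square,\psi)]=([\Delta,\square],\Ll_\Delta\psi-i_\square d_D\varphi).
\end{equation}
We write its elements as $\alpha=(\nabla_\alpha,\psi_\alpha)$. Then $\fL$ is a Lie algebroid with anchor $\rho=\sigma\circ\nabla$, and $\nabla$ is a representation of $\fL$ in $L$. The image $\Ii\subset DL$ of $\nabla$ carries an $L$-valued $2$-form $\omega$ such that
\begin{equation}\label{eq:L}
\fL=\{(\Delta,\psi):\Delta\in\Ii,\ \psi|_\Ii=i_\Delta\omega\}.
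\end{equation}
In particular, $\ker\nabla$ is the annihilator $\Ii^0\subset J^1L$.

A point $x$ is \emph{precontact} if $\one_x\in\Ii_x$, and \emph{lcps} otherwise. The type is constant along each leaf. Over an lcps leaf $\Oo$, the distribution $\Ii$ is the image of a flat connection $\nabla^\Oo$ in $L|_\Oo$, and the $L|_\Oo$-valued $2$-form $\omega_\Oo(X,Y):=\omega(\nabla^\Oo_X,\nabla^\Oo_Y)$ is closed with respect to $\nabla^\Oo$.

The \emph{Spencer operator} of $\fL$ is the pair
\[
\Dd(\alpha):=\Ss\psi_\alpha,\qquad l(\alpha):=\langle\one,\psi_\alpha\rangle .
\]
Suppose that an integration $\Gg$ of $\fL$ acts linearly on $L$. We denote by $\widehat\alpha{}^r$ the derivation of $t^\ast L$ with symbol $\alpha^r$ which kills all sections $g\mapsto g\cdot\lambda(s(g))$, $\lambda\in\Gamma(L)$. A form $\theta\in\Omega^1(\Gg,t^\ast L)$ is \emph{multiplicative} if $m^\ast\theta=\mathrm{pr}_1^\ast\theta+g_1\cdot\mathrm{pr}_2^\ast\theta$ at every composable pair $(g_1,g_2)$, where $m$ is the multiplication. This forces $u^\ast\theta=0$.

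\begin{definition}
A \emph{compatible precontact structure} on an integration $\Gg$ of $\fL$ consists of a representation of $\Gg$ in $L$ which differentiates to $\nabla$, and a multiplicative form $\theta\in\Omega^1(\Gg,t^\ast L)$ such that
\[
u^\ast(\Ll_{\widehat\alpha{}^r}\theta)=\Dd(\alpha),\qquad u^\ast(i_{\alpha^r}\theta)=l(\alpha)
\]
for all $\alpha\in\Gamma(\fL)$. If one exists, we call $\Gg$ a \emph{precontact integration}.
\end{definition}

The non-degeneracy condition in the definition of a precontact groupoid is equivalent to injectivity of $\alpha\mapsto(\nabla_\alpha,\psi_\alpha)$ \cite[Proposition 10.8]{V}, so it holds automatically. Hence precontact integrations are exactly the source-connected precontact groupoids inducing $\fL$.

\begin{theorem}[{\cite[Theorem 10.11]{V}, based on \cite{CSS}}]\label{theor:V}
If $\fL$ is integrable, then its source-simply connected integration $\Sigma$ has a unique compatible precontact structure.
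\end{theorem}

Put $\Theta=\theta\circ\sigma\in\Omega^1_{t^\ast L}$. Every multiplicative $\Xi\in\Omega^\bullet_{t^\ast L}$ satisfies $i_{\widehat\alpha{}^r}\Xi=t^\ast u^\ast i_{\widehat\alpha{}^r}\Xi$ \cite[Lemma 10.9]{V}. For $\Xi=\Theta$ and $\Xi=d_D\Theta$, this and the Cartan formula give
\begin{equation}\label{eq:contr}
i_{\widehat\alpha{}^r}\Theta=t^\ast l(\alpha),\qquad i_{\widehat\alpha{}^r}d_D\Theta=-t^\ast\psi_\alpha .
\end{equation}

\section{Monodromy over a dense subset}\label{sec:dense}

Let $A\to M$ be any Lie algebroid. The \emph{monodromy group} $\Nn_x$ consists of the central elements $v\in\g_x$ such that the constant $A$-path $v$ is $A$-homotopic to the zero path. Fix a frame $(e_i)$ of $A$ near a point $x_0$. For $w=w^ie_i(y)$ close to $0_{x_0}$, let $\gamma_w:[0,1]\to M$ be the integral curve of $w^i\rho(e_i)$ starting at $y$, and let $\Exp(w)$ be the $A$-path $\tau\mapsto w^ie_i(\gamma_w(\tau))$. This is the exponential map of the flat connection defined by the frame. We need the following facts.

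\begin{theorem}[Crainic and Fernandes {\cite[Sections 1, 3, 4]{CF03}}]\label{theor:CF}\
\begin{enumerate}
\item $A$ is integrable if and only if its zero section has an open neighborhood $U$ with $U\cap\Nn_x=\{0\}$ for all $x\in M$.
\item In a representation of $A$, parallel transport along an $A$-path depends only on its homotopy class.
\item The homotopy classes are the leaves of a foliation, of codimension $\dim M+\operatorname{rank}A$, of the Banach manifold of $A$-paths. The map $\Exp$ is transverse to this foliation near $0_{x_0}$.
\item Let $\Oo$ be the leaf through $x$, and let $\zeta:T\Oo\to A|_\Oo$ be a splitting of the anchor whose curvature $R(X,Y)=\zeta[X,Y]-[\zeta X,\zeta Y]$ takes values in the centers of the isotropy Lie algebras. Then
\[
\Nn_x=\Big\{\int_{S^2}\gamma^\ast R:[\gamma]\in\pi_2(\Oo,x)\Big\},
\]
where the integral is taken with respect to the flat connection $[\zeta X,-]$ in the bundle of centers.
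\end{enumerate}
\end{theorem}

The tools used in this section, a period bounding argument and holonomy between exponential transversals, come from the proof of (1) in \cite{CF03}. Debord's theorem is also recovered in that paper.

\begin{lemma}\label{lem:small}
There are arbitrarily small open neighborhoods $U_0$ of $0_{x_0}$, of the form (open set in $M$)$\,\times\,$(ball) in the frame $(e_i)$, on which $\Exp$ is transverse to the homotopy classes, and such that the following hold for $w\in U_0\cap A_y$.
\begin{enumerate}
\item If $\gamma_w(1)=y$, then $w\in\g_y$ and $\Exp(w)$ is the constant path $w$.
\item If $\Exp(w)$ is homotopic to the zero path, then $w\in\Nn_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U_0$ small, all curves $\gamma_w$ stay in a compact coordinate ball on which the vector fields $w^i\rho(e_i)$ are $\frac12$-Lipschitz. Let $\gamma=\gamma_w$ be closed. Then
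\[
\dot\gamma(\tau)=\int_0^1\big(\dot\gamma(\tau)-\dot\gamma(\tau')\big)\,d\tau',
\]
so $\max|\dot\gamma|\leq\frac12\max|\dot\gamma|$. Hence $\gamma$ is constant, which proves (1).

The structure functions of the frame are bounded near $x_0$. So we can also assume that $\|\ad_w\|<1$ on $\g_y$ for all $w\in U_0\cap\g_y$. If $\Exp(w)$ is homotopic to the zero path, then $\gamma_w$ is closed and (1) applies. The restriction of $A$ to the leaf through $y$ acts on its isotropy bundle by the bracket, so Theorem \ref{theor:CF}.(2) gives $e^{\ad_w}=\id$. As $\|\ad_w\|<1$, we get $\ad_w=0$. Thus $w$ is central, and $w\in\Nn_y$.
\end{proof}

\begin{proposition}\label{prop:dense}
Let $M'\subset M$ be a dense subset. Then $A$ is integrable if and only if the whole zero section of $A$ has an open neighborhood $U$ with $U\cap\Nn_y=\{0\}$ for all $y\in M'$.
\end{proposition}

\begin{proof}
Necessity is clear. Conversely, let $U$ be as in the statement, and choose $U_0$ as in Lemma \ref{lem:small} for each $x_0\in M$. The union of the sets $U\cap U_0$ is a neighborhood of the zero section. By Theorem \ref{theor:CF}.(1), it suffices to show that every $v\in U\cap U_0\cap\Nn_x$, $x\in M$, is zero.

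Both $0_x$ and $v$ belong to $U_0$, and $\Exp(0_x)$ and $\Exp(v)$ lie on the same leaf of the foliation in Theorem \ref{theor:CF}.(3). Near either point, $\Exp$ parametrizes a transversal of complementary dimension. Holonomy along a path in that leaf is therefore a homeomorphism $h$, from a neighborhood of $0_x$ to a neighborhood of $v$ in $U_0$, such that $h(0_x)=v$ and $\Exp(h(w))$ is homotopic to $\Exp(w)$. By Lemma \ref{lem:small}.(2), $h(0_y)\in\Nn_y\cap U$ for all $y$ near $x$. So $h(0_y)=0_y$ for those $y$ that lie in $M'$. Letting $y\to x$ within $M'$, we get $v=0$.
\end{proof}

\section{Periods and integrability of Dirac-Jacobi bundles}\label{sec:per}

Let $(L,\fL)$ be a Dirac-Jacobi bundle over $M$. We call a point \emph{regular} if the ranks of both $\rho$ and $\nabla$ are constant near it. By lower semi-continuity of the ranks, regular points form a dense open set. This set is the disjoint union of two open sets: the set $\Mpc$ of regular precontact points, and the set $\Mlc$ of regular lcps points.

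Both sets are unions of leaves. Indeed, for a compactly supported $\alpha\in\Gamma(\fL)$, the derivations $[\alpha,-]$ of $\fL$ and $\nabla_\alpha$ of $L$ generate flows over the flow of $\rho(\alpha)$, and $\nabla$ and $\rho$ are equivariant. So the two rank functions are invariant under the flows of the vector fields $\rho(\alpha)$, whose joint orbits are the leaves. On each component of $\Mpc\cup\Mlc$ the leaves form a regular foliation $\Ff$. We denote its conormal bundle by $N^\ast\Ff$.

\subsection{Monodromy at regular points}

\begin{proposition}\label{prop:pc}
$\Nn_x=0$ for all $x\in\Mpc$.
\end{proposition}

\begin{proof}
Let $v\in\Nn_x$. Since $\rho(v)=0$, we have $\nabla_v=r\one_x$ for some $r\in\R$. Parallel transport in $L$ along the constant path $v$ is multiplication by $e^{-r}$. So $r=0$ by Theorem \ref{theor:CF}.(2). Near $x$, the map $\nabla$ has constant rank and its image contains $\one$. Hence $v$ extends to a local section $(0,\psi)$ of $\fL$, and there is a local section $e=(\one,\varphi)$ of $\fL$. From (\ref{eq:br}),
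\[
[e,(0,\psi)]=(0,\Ll_\one\psi)=(0,\psi).
\]
Thus $[e_x,v]=v$ in $\g_x$. As $v$ is central, $v=0$.
\end{proof}

Let $x$ lie on an lcps leaf $\Oo$, regular or not, and let $\gamma:(S^2,p_0)\to(\Oo,x)$ be smooth. Parallel transport by $\nabla^\Oo$ identifies $\gamma^\ast L$ with $S^2\times L_x$. So $\int_{S^2}\gamma^\ast\omega_\Oo$ is an element of $L_x$. It depends only on $[\gamma]\in\pi_2(\Oo,x)$, because $\omega_\Oo$ is closed.

\begin{definition}
The \emph{period group} $\Per_x\subset L_x$ at an lcps point $x$ is the group of all these integrals. At a precontact point we put $\Per_x=0$.
\end{definition}

\begin{definition}
A \emph{family of spheres} is a smooth map $c:B\times S^2\to\Mlc$, with $B\subset\Mlc$ open, such that each $c_y:=c(y,-)$ takes values in the leaf $\Oo_y$ through $y$, and $c_y(p_0)=y$. Its \emph{period section} $\lambda_c\in\Gamma(L|_B)$ is
\[
\lambda_c(y):=\int_{S^2}c_y^\ast\omega_{\Oo_y}.
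\]
\end{definition}

Over $\Mlc$ the distribution $\Ii$ is a vector bundle and $\omega$ is smooth. In particular, the connections $\nabla^\Oo$ form a smooth flat $T\Ff$-connection $\nabla^\Ff$ in $L$, and period sections are smooth. The next lemma is a variant of Reeb stability.

\begin{lemma}\label{lem:count}
There are countably many families of spheres $c^k:B_k\times S^2\to\Mlc$ such that, for all $y\in\Mlc$, every class in $\pi_2(\Oo_y,y)$ is represented by $c^k_y$ for some $k$ with $y\in B_k$.
\end{lemma}

\begin{proof}
Let $\mathcal X$ be the space of smooth maps $S^2\to\Mlc$ tangent to $\Ff$, with the $C^0$ topology. It is second countable. So it suffices to find, for each $\gamma\in\mathcal X$, a family $c$ such that every $\gamma'\in\mathcal X$ near $\gamma$ is homotopic to $c_{\gamma'(p_0)}$, within its leaf and relative to $p_0$.

Let $q$ be the codimension of the leaf containing $\gamma$. Take a germ at $\gamma(p_0)$ of a submersion to $(\R^q,0)$ defining $\Ff$. Since $S^2$ is simply connected, this germ can be continued along $\gamma$ without ambiguity. Since $S^2$ is compact, we obtain a smooth map $f:T\to\R^q$ on a neighborhood $T$ of the graph of $\gamma$ in $S^2\times M$. It vanishes on the graph, and locally it is the pull-back from $M$ of a submersion defining $\Ff$.

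Fix a Riemannian metric on $M$ and put $E=\gamma^\ast T\Ff$. Send $(p,z)\in T$ to the pair formed by the orthogonal projection of $\exp_{\gamma(p)}^{-1}z$ to $E_p$, and by $f(p,z)$. This map is a local diffeomorphism along the graph, and it is injective on the graph. After shrinking $T$, it identifies $T$, over $S^2$, with $E^\varepsilon\times D^\varepsilon$, where $E^\varepsilon\subset E$ is an open disk bundle and $D^\varepsilon\subset\R^q$ is an open disk.

A smooth map $\gamma':S^2\to M$ with graph in $T$ is now a pair $(\xi,w)$, where $\xi$ is a section of $E^\varepsilon$ and $w:S^2\to D^\varepsilon$. It is tangent to $\Ff$ if and only if $w$ is constant. Choose a linear map $E_{p_0}\to\Gamma(E)$, $\eta\mapsto\widetilde\eta$, with $\widetilde\eta(p_0)=\eta$. For $y$ near $\gamma(p_0)$, let $(\eta,w)$ correspond to $(p_0,y)$, and define $c_y:=(\widetilde\eta,w)$. This is a family of spheres. If $\gamma'=(\xi,w)\in\mathcal X$ and $\gamma'(p_0)=y$, then the segment from $\xi$ to $\widetilde\eta$ gives the required homotopy.
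\end{proof}

The following is the line bundle version of the variation of area formula of \cite{CF04}. For Poisson manifolds regarded as Jacobi manifolds, the role of the area itself was found in \cite{CZ}.

\begin{proposition}\label{prop:lc}
For $y\in\Mlc$, the group $\Nn_y\subset\Ii^0_y\subset J^1_yL$ consists of the jets $j^1_y\lambda_c$, where $c$ runs over the families of spheres defined near $y$.
\end{proposition}

\begin{proof}
We work over $\Mlc$. There $\ker\rho=\ker\nabla=\Ii^0$, which is abelian by (\ref{eq:br}). Extend $\omega$ to a form $\Omega\in\Omega^2_L$. By (\ref{eq:L}), $\zeta(X):=(\nabla^\Ff_X,i_{\nabla^\Ff_X}\Omega)$ splits the anchor. By (\ref{eq:br}) and the Cartan identities, its curvature is
\[
R(X,Y)=-d_D\Omega(\nabla^\Ff_X,\nabla^\Ff_Y,-),
\]
and the induced connection in $\Ii^0$ is $\Ll_{\nabla^\Ff_X}$. If $\mu$ is a $\nabla^\Ff$-constant local section of $L$, then $j^1\mu$ is a parallel section of $\Ii^0$. Such sections provide local frames of $\Ii^0$: take $\mu=\mu_0,z^1\mu_0,\ldots,z^q\mu_0$, where $\mu_0$ is $\nabla^\Ff$-constant and nowhere zero, and the $z^a$ are transverse coordinates.

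Let $c$ be a family of spheres over $B$, and let $\overline L$ be the pull-back of $L|_B$ to $B\times S^2$. Parallel transport along the spheres defines a regular morphism $C:\overline L\to L$ over $c$, which is the identity over $B\times\{p_0\}$. We use it to identify fibers. A derivation $\Delta$ of $L|_B$ and a vector field $Y$ on $S^2$ act as commuting derivations of $\overline L$, and $C_\ast Y=\nabla^\Ff_{c_\ast Y}$. So $\lambda_c$ is the integral over $S^2$ of the restriction of $C^\ast\Omega$ to $TS^2$. Using $\Ll_\Delta=i_\Delta d_D+d_Di_\Delta$ and the Stokes theorem on $S^2$, we find
\begin{equation}\label{eq:var}
(\Delta\lambda_c)(y)=\int_{\{y\}\times S^2}(i_\Delta C^\ast d_D\Omega)|_{TS^2}=-\int_{S^2}\langle C_\ast\Delta,c_y^\ast R\rangle .
\end{equation}
For $\mu$ as above, $C^\ast\mu$ is locally independent of the point of $S^2$. Hence so is $\langle C_\ast\Delta,j^1\mu\rangle=\Delta(C^\ast\mu)$. It follows that, for every parallel section $\varphi$ of $c_y^\ast\Ii^0$, the pairing $\langle C_\ast\Delta,\varphi\rangle$ is constant on $S^2$, with value $\langle\Delta_y,\varphi(p_0)\rangle$. Therefore the right hand side of (\ref{eq:var}) is $-\langle\Delta_y,\int c_y^\ast R\rangle$. As $\Delta$ is arbitrary,
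\[
j^1_y\lambda_c=-\int_{S^2}c_y^\ast R .
\]
The claim follows from Theorem \ref{theor:CF}.(4) and Lemma \ref{lem:count}.
\end{proof}

\subsection{The period criterion}

\begin{theorem}\label{theor:per}
For every Dirac-Jacobi bundle $(L,\fL)$, the following are equivalent.
\begin{enumerate}
\item $\fL$ has a precontact integration.
\item The zero section of $J^1L$ has an open neighborhood $U$ which contains no non-zero jet $j^1_y\lambda_c$ of a period section.
\item The zero section of $J^1L$ has an open neighborhood $U$ with the following property: if a smooth local section $\lambda$ of $L$ satisfies $\lambda(x)\in\Per_x$ and $j^1_x\lambda\in U$ at all points $x$ of its domain, then $\lambda=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{theor:V}, (1) is equivalent to integrability of $\fL$. Apply Proposition \ref{prop:dense} with $M'=\Mpc\cup\Mlc$. By Propositions \ref{prop:pc} and \ref{prop:lc}, $\fL$ is integrable if and only if the non-zero jets of period sections have no accumulation point on the zero section of $\fL$. These jets lie in $\fL\cap J^1L$, and both $\fL$ and $J^1L$ are subbundles of $DL\oplus J^1L$. So the last condition is equivalent to (2).

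Let $U$ be as in (3), and let $j^1_y\lambda_c\in U$. On a neighborhood of $y$, the section $\lambda_c$ satisfies the hypotheses in (3), so it vanishes there. Thus (2) holds.

Conversely, let $U$ be as in (2), and let $\lambda$ satisfy the hypotheses in (3). Suppose that $\lambda\neq0$. The open set where $\lambda$ does not vanish contains no precontact point. So it meets $\Mlc$ in a non-empty open set $B$. By Lemma \ref{lem:count},
\[
B=\bigcup_k\{y\in B\cap B_k:\lambda(y)=\lambda_{c^k}(y)\}.
\]
The sets in this countable union are locally closed. By the Baire theorem, one of them has an interior point $y$. Then $j^1_y\lambda_{c^k}=j^1_y\lambda$ is a non-zero element of $U$, contradicting (2).
\end{proof}

\begin{corollary}\label{cor:asph}
If $\Per_x=0$ for all $x$ in a dense subset of $M$, then $\fL$ has a precontact integration.
\end{corollary}

\begin{proof}
All period sections vanish by continuity, so (2) holds.
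\end{proof}

\begin{corollary}
Let $\fL,\fL'$ be Dirac-Jacobi structures on $L$ whose period groups satisfy $\Per'_x\subset\Per_x$ on a dense open set. If $\fL$ is integrable, then so is $\fL'$.
\end{corollary}

\begin{proof}
Take $U$ as in (3) for $\fL$. A local section with values in $\Per'$ and jets in $U$ vanishes on a dense open subset of its domain, hence everywhere.
\end{proof}

No relation between the two foliations is assumed in the last corollary.

\begin{example}\label{ex:sharp}
Let $Q$ be a connected manifold, with a vector field $X$ and a function $\mu$ such that $X(\mu)=-\mu$. Let $L$ be the trivial line bundle over $M=S^2\times Q$, and let $V\subset DL$ be the involutive subbundle spanned by $TS^2$ and $X+\one$. Put $\Omega=\mu\,\sigma^\ast\mathrm{vol}$, where $\mathrm{vol}$ is an area form on $S^2$ of total area $1$. The form $d_D\Omega=j^1\mu\wedge\sigma^\ast\mathrm{vol}$ vanishes on $V$. So
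\[
\fL=\{(\Delta,i_\Delta\Omega+\varphi):\Delta\in V,\ \varphi\in V^0\}
\]
is a Dirac-Jacobi structure \cite[Section 4]{V}. Its leaves are the products of $S^2$ with the orbits of $X$. The precontact ones lie over the zeros of $X$, where $\mu=0$, and $\Mlc=S^2\times\{X\neq0\}$. Locally, the period sections are the integer multiples of $\mu$.

We claim that $\fL$ is integrable if and only if either $\mu=0$ or $j^1\mu$ is nowhere zero. In these two cases Theorem \ref{theor:per}.(2) clearly holds. Otherwise the set $\{j^1\mu\neq0\}$ has a boundary point. This is a limit of points where $\mu\neq0$, and along them $j^1\mu\to0$. So Theorem \ref{theor:per}.(2) fails. Two instances show that our statements are sharp.
\begin{itemize}
\item Let $Q=\R$, $X=-\frac zk\partial_z$ and $\mu=z^k$, with $k$ a positive integer. Then $\fL$ is integrable only for $k=1$, although its restriction to the regular set $\{z\neq0\}$ is always integrable. So $U$ has to be a neighborhood of the zero section over singular points as well.
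\item Let $Q=\R^2$ and $X=h(z)\partial_x$, where $h$ is non-zero exactly on $(-\varepsilon,\varepsilon)$. Let $\mu=a(z)e^{-x/h(z)}$, where $a\neq0$ has compact support in $(-\varepsilon,\varepsilon)$. All points with $|z|\geq\varepsilon$ are precontact, but $\fL$ is not integrable. So density is needed in Corollary \ref{cor:asph}.
\end{itemize}
\end{example}

\section{Precontact structures on source-connected groupoids}\label{sec:conn}

In this section $\fL$ is integrable, and $(\Sigma,\theta)$ is as in Theorem \ref{theor:V}. Let $\Gg$ be any integration of $\fL$.

A \emph{family of paths} in $\Gg$, over an open set $B\subset M$, is a smooth map $g:B\times[0,1]\to\Gg$ with $s(g(y,\tau))=y$ and $g(y,0)=y$. It is a \emph{family of loops} if also $g(y,1)=y$. Right translation of $\partial_\tau g$ to the units gives $\fL$-paths $a(y,-)$. Parallel transport along them, up to time $\tau$, defines a regular morphism $F_\tau:L|_B\to L$. Put
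\[
\Psi_\tau(y):=F_\tau^\ast\psi_{a(y,\tau)}\in J^1_yL .
\]

\begin{definition}
The \emph{action} of the family $g$ is the section $\Psi_g:=\int_0^1\Psi_\tau\,d\tau$ of $J^1L|_B$.
\end{definition}

The action is defined without reference to a precontact structure on $\Gg$, or to a representation of $\Gg$.

A local section $b:B\to\Sigma$ of $s$ defines a regular morphism $\Phi_b:L|_B\to L$ over $t\circ b$, and a form $\kappa(b)\in\Omega^1(B,L)$, by
\[
\Phi_b(\ell):=b(y)\cdot\ell\quad(\ell\in L_y),\qquad \kappa(b)_y:=b(y)^{-1}\cdot(b^\ast\theta)_y .
\]
The next formula is of the same kind as the integral formulas for multiplicative forms in \cite{CSS,CMS}.

\begin{lemma}\label{lem:action}
If $g$ is a family of paths in $\Sigma$, then $\kappa(g(-,1))=\Ss\Psi_g$.
\end{lemma}

\begin{proof}
Let $\overline L$ be the pull-back of $L|_B$ to $B\times[0,1]$. Let $\widehat g:\overline L\to t^\ast L$ be the regular morphism over $g$ given by $\ell\mapsto g(y,\tau)\cdot\ell$. Over $B\times\{\tau\}$, the form $\widehat g^\ast\Theta$ restricts to $\kappa(g(-,\tau))$, and $t\circ\widehat g$ restricts to $F_\tau$. At the point $(y,\tau)$ we have $\widehat g_\ast\partial_\tau=\widehat\alpha{}^r$, for any section $\alpha$ through $a(y,\tau)$. Indeed, both sides have symbol $\partial_\tau g$, and both kill the sections $g'\mapsto g'\cdot\lambda(s(g'))$. The Cartan formula for $\partial_\tau$ and (\ref{eq:contr}) now give
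\begin{equation}\label{eq:ode}
\frac d{d\tau}\kappa(g(-,\tau))=j^1\langle\one,\Psi_\tau\rangle-\Psi_\tau=\Ss\Psi_\tau .
\end{equation}
Integrate, and use $\kappa(u)=0$.
\end{proof}

Local bisections are multiplied by $(b_1b_2)(y)=b_1(t(b_2(y)))\,b_2(y)$. Multiplicativity of $\theta$ gives
\begin{equation}\label{eq:coc}
\kappa(b_1b_2)=\Phi_{b_2}^\ast\kappa(b_1)+\kappa(b_2).
\end{equation}
Conjugation by a local bisection $b$ differentiates to a local automorphism $\Ad_b$ of the Lie algebroid $\fL$.

\begin{lemma}\label{lem:Ad}
For every local bisection $b$ of $\Sigma$ and every local section $\alpha$ of $\fL$,
\[
\nabla_{\Ad_b\alpha}=(\Phi_b)_\ast\nabla_\alpha,\qquad
\Phi_b^\ast\Dd(\Ad_b\alpha)=\Dd(\alpha)+\Ll_{\nabla_\alpha}\kappa(b).
\]
\end{lemma}

\begin{proof}
Let $\exp(\tau\alpha)$ be the local bisection obtained by flowing the units along $\alpha^r$. Then $\Phi_{\exp(\tau\alpha)}$ is the flow of $\nabla_\alpha$. By (\ref{eq:ode}), the derivative of $\kappa(\exp(\tau\alpha))$ at $\tau=0$ is $\Dd(\alpha)$. Locally, and for small $\tau$,
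\[
\exp(\tau\Ad_b\alpha)\,b=b\exp(\tau\alpha).
\]
Letting both sides act on $L$ and differentiating at $\tau=0$ gives the first identity. Applying (\ref{eq:coc}) to both sides gives
\[
\Phi_b^\ast\kappa(\exp(\tau\Ad_b\alpha))+\kappa(b)=\Phi_{\exp(\tau\alpha)}^\ast\kappa(b)+\kappa(\exp(\tau\alpha)),
\]
whose derivative at $\tau=0$ is the second identity.
\end{proof}

The identity of $\fL$ integrates to a morphism $P:\Sigma\to\Gg$. It is a surjective local diffeomorphism, and it is the universal covering on each source fiber. Its kernel $\Kk:=P^{-1}(M)$ is a bundle of discrete groups, and $s:\Kk\to M$ is a local diffeomorphism. A local section $b$ of $\Kk$ is a bisection with $t\circ b=\id$. Conjugation by $b$ covers the identity of $\Gg$, so $\Ad_b=\id$.

\begin{definition}
A local bisection $b$ of $\Sigma$ is \emph{inessential} if $t\circ b=\id$, $\Phi_b=\id$ and $\kappa(b)=0$.
\end{definition}

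\begin{lemma}\label{lem:desc}
$\Gg$ is a precontact integration if and only if all local sections of $\Kk$ are inessential. In this case the compatible precontact structure is unique.
\end{lemma}

\begin{proof}
A compatible structure on $\Gg$ pulls back along $P$ to a compatible structure on $\Sigma$, hence to that of Theorem \ref{theor:V}. This gives uniqueness. It also shows that local sections $b$ of $\Kk$ are inessential, because $P\circ b=u$.

Conversely, suppose that they are inessential. Then the representation descends to $\Gg$. Two local inverses of $P$ differ locally by a map $R_b:g\mapsto g\,b(s(g))$, with $b$ a local section of $\Kk$. By multiplicativity,
\[
(R_b^\ast\theta)_g=\theta_g+g\cdot(s^\ast b^\ast\theta)_g=\theta_g .
\]
So $\theta$ descends too. Multiplicativity and the Spencer operator of the resulting form can be checked after pull-back along $P$.
\end{proof}

\begin{theorem}\label{theor:conn}
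Let $(L,\fL)$ be a Dirac-Jacobi bundle, and let $\Gg$ be a source-connected Lie groupoid with Lie algebroid $\fL$. Then $\Gg$ has a compatible precontact structure, necessarily unique, if and only if both of the following hold.
\begin{enumerate}
\item For every open precontact leaf $\Oo$, the representation $\nabla$ integrates to a representation of $\Gg|_\Oo$ in $L|_\Oo$.
\item Every family of loops in $\Gg$, over an open subset of $\Mlc$ meeting no open leaf, has holonomic action.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\Gg$ is precontact. Then (1) is clear. A family of loops $g$ lifts to a family of paths in $\Sigma$, with the same action, which ends at a local section $b$ of $\Kk$. By Lemmas \ref{lem:action} and \ref{lem:desc}, $\Ss\Psi_g=\kappa(b)=0$. So (2) holds.

Conversely, assume (1) and (2), and let $b:B\to\Kk$ be a local section. Then $\Phi_b$ is multiplication by a nowhere zero function $\chi$. By Lemma \ref{lem:desc} and continuity, it suffices to prove that $\chi=1$ and $\kappa(b)=0$ at every regular point $x\in B$. Since $\Ad_b=\id$, Lemma \ref{lem:Ad} gives
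\begin{equation}\label{eq:key}
(\chi^{-1}-1)\Dd(\alpha)=\Ll_{\nabla_\alpha}\kappa(b)
\end{equation}
for all local sections $\alpha$ of $\fL$.

\emph{Step I: $\chi=1$.} Near $x$, $\ker\nabla=\Ii^0$ is a vector bundle. By (\ref{eq:key}), $\chi(x)=1$ as soon as $\Ii^0$ has a local section $\alpha$ with $\Dd(\alpha)_x\neq0$.
\begin{itemize}
\item Let $x\in\Mlc$. As $\one_x\notin\Ii_x$, there is a local section $\beta$ of $\Ii^0$ with $l(\beta)_x\neq0$. Choose a function $f$ with $f(x)=0$ and $d_xf\neq0$. Then $\Dd(f\beta)_x=d_xf\otimes l(\beta)_x\neq0$.
\item Let $x\in\Mpc$ lie on a leaf which is not open. Near $x$ we have $\Ii^0=N^\ast\Ff\otimes L\neq0$, and $\Dd(\alpha)=-\psi_\alpha$ for all sections $\alpha$ of $\Ii^0$. Any $\alpha$ with $\alpha_x\neq0$ will do.
\item Let $x$ lie on an open precontact leaf $\Oo$. The representation in (1), pulled back along $P$, is a representation of $\Sigma|_\Oo$ differentiating to $\nabla$. By source-connectedness it agrees with the given one. So $\chi(x)=1$.
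\end{itemize}

\emph{Step II: $\kappa(b)=0$.} By Step I and (\ref{eq:key}), $\Ll_{\nabla_\alpha}\kappa(b)=0$ for all $\alpha$.
\begin{itemize}
\item Let $x\in\Mpc$. Choose $\alpha$ with $\nabla_\alpha=\one$ near $x$. Then $\kappa(b)=\Ll_\one\kappa(b)=0$ near $x$.
\item Let $x$ lie on an open lcps leaf. For all $f$ and $\alpha$,
\[
0=\Ll_{f\nabla_\alpha}\kappa(b)-f\Ll_{\nabla_\alpha}\kappa(b)=df\otimes\kappa(b)(\rho(\alpha)).
\]
As $\rho_x$ is surjective, $\kappa(b)_x=0$.
\item Let $x\in\Mlc$ lie on a leaf which is not open. Then no nearby leaf is open. Since $s^{-1}(x)\subset\Sigma$ is connected, $b(x)$ is reached from the unit $x$ by following finitely many right invariant vector fields. Their flows give a family of paths near $x$, ending at a section $b'$ with $b'(x)=b(x)$. Join $b'$ to $b$ by segments in a chart adapted to the submersion $s$, and reparametrize. We obtain a family of paths $g$ over a neighborhood of $x$ which ends at $b$. Now $P\circ g$ is a family of loops with the same action. By (2) and Lemma \ref{lem:action}, $\kappa(b)=\Ss\Psi_g=0$ near $x$.\qedhere
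\end{itemize}
\end{proof}

Thus the correspondence of \cite[Theorem 10.11]{V} extends to every source-connected Lie groupoid $\Gg$ with $\dim\Gg=2\dim M+1$. Precontact groupoid structures on $\Gg$ are in bijection with those Dirac-Jacobi structures on its Lie algebroid which satisfy (1) and (2).

\begin{remark}
Over $\Mlc$, Step I uses neither hypothesis. So, by (\ref{eq:coc}), the map $b(x)\mapsto\kappa(b)_x$ is a homomorphism from $\Kk_x$ to the vector space $T_x^\ast M\otimes L_x$, for every $x\in\Mlc$. The group $\Kk_x$ is the fundamental group of the source fiber of $\Gg$ over $x$. Hence (2) holds whenever the source fibers over a dense subset of $\Mlc$ have vanishing first real cohomology.
\end{remark}

\begin{example}
Neither condition is redundant. Let $L$ be the trivial line bundle over $S^1$, and let $\fL=DL$. Then $\Sigma$ is the product of the fundamental groupoid with $\R$, and an isotropy element $(n,r)\in\Z\times\R$ acts on $L$ by $e^{-r}$. The quotient of $\Sigma$ by the subgroups generated by $(1,1)$ satisfies (2) vacuously, but it violates (1).

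Next, let $\fL=J^1L$, over any $M$. Then $\Sigma=J^1L$ is a bundle of abelian groups. For a nowhere zero section $\psi$, the integration $J^1L/\Z\psi$ satisfies (1) vacuously. The family of loops $\tau\psi$ has action $\psi$, so (2) fails unless $\psi$ is holonomic.
\end{example}

\section{Generically precontact Dirac-Jacobi bundles}\label{sec:gen}

\begin{definition}
A Dirac-Jacobi bundle is \emph{generically precontact} if its precontact points are dense. Equivalently, $\Mlc$ is empty and $\Mpc$ is dense.
\end{definition}

\begin{example}
Let $\{J_z\}_{z\in Q}$ be a smooth family of Jacobi brackets on a line bundle over a manifold $N$, with $\dim Q\geq1$. It defines a Jacobi bundle over $N\times Q$, whose leaves are the leaves of the brackets $J_z$. If $J_z$ comes from a contact structure for a dense set of $z$, then this bundle is generically precontact and has no open leaf. Nothing is assumed about the other members of the family.
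\end{example}

The groupoid $\Hh$ below is a precontact analogue of Debord's holonomy groupoid \cite{D} and of the adjoint groupoid of Gualtieri and Li \cite{GL}. As in \cite{GL}, we describe integrations as quotients of $\Sigma$ by discrete normal subgroupoids.

\begin{theorem}\label{theor:gen}
Let $(L,\fL)$ be a generically precontact Dirac-Jacobi bundle.
\begin{enumerate}
\item $\fL$ is integrable.
\item An integration $\Gg$ of $\fL$ is precontact if and only if $\nabla$ integrates to a representation of $\Gg$. If no leaf is open, then every integration is precontact.
\item The precontact form of a precontact integration $\Gg$ is determined by the following formula. Let $g\in\Gg$ with $s(g)\in\Mpc$, and choose $(\one,\varphi)\in\g_{s(g)}$. Then $\Ad_g(\one,\varphi)=(\one,\varphi')$, with $\varphi,\varphi'\in T^\ast M\otimes L$, and
\[
\theta_g=g\cdot(\varphi\circ d_gs)-\varphi'\circ d_gt .
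\]
\item There is a precontact integration $\Hh$ with the following property: an integration $\Gg$ is precontact if and only if the identity of $\fL$ integrates to a morphism $\Gg\to\Hh$.
\end{enumerate}
\end{theorem}

\begin{proof}
Claim (1) follows from Corollary \ref{cor:asph}. Claim (2) follows from Theorem \ref{theor:conn}, because $\Mlc$ is empty.

It suffices to prove (3) for $\Sigma$. Extend $(\one,\varphi)$ to a local section $e=(\one,\varphi)$ of $\fL$, and let $b$ be a local bisection through $g$. By Lemma \ref{lem:Ad}, $\Ad_be$ is of the form $(\one,\varphi')$, and its value at $t(g)$ is $\Ad_g(e_{s(g)})$. Isotropy of $\fL$ gives $\langle\one,\varphi\rangle=\langle\one,\varphi'\rangle=0$. So $\Dd(e)=-\varphi$ and $\Dd(\Ad_be)=-\varphi'$. The second identity in Lemma \ref{lem:Ad} becomes
\[
\kappa(b)=\varphi-\Phi_b^\ast\varphi'.
\]
This is the required formula on the tangent space to $b$ at $g$. Such tangent spaces form a non-empty open subset of a Grassmannian of $T_g\Sigma$, so they span $T_g\Sigma$.

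To prove (4), let $\Zz\subset\Sigma$ be the set of values of inessential bisections. By (\ref{eq:coc}), inessential bisections are closed under products, inverses, and conjugation by arbitrary local bisections. Every arrow lies on a local bisection. So $\Zz$ is a normal subgroupoid of $\Sigma$ contained in the isotropy.

We claim that every unit $x_0$ has a neighborhood $\mathcal W$ in $\Sigma$ such that $\Zz\cap\mathcal W\subset M$. Take $U_0$ as in Lemma \ref{lem:small}. For $U_0$ small, the map $\exp$, which sends $w$ to the arrow represented by the path $\Exp(w)$, is a diffeomorphism from $U_0$ onto a neighborhood $\mathcal W$ of $x_0$. Let $b$ be an inessential bisection with values in $\mathcal W$, and write $b=\exp\circ\,\alpha$, with $\alpha$ a local section of $\fL$. Since $t\circ b=\id$, Lemma \ref{lem:small}.(1) shows that $\rho(\alpha)=0$, and that the paths $\Exp(\alpha_y)$ are constant. So $\nabla_\alpha=r\one$ for a function $r$, and $\Phi_b=e^{-r}$. Hence $r=0$, i.e.~$\alpha$ takes values in $\Ii^0$. It follows that $l(\alpha)$ vanishes at precontact points, hence everywhere. The family of paths $\exp(\tau\alpha_y)$ has $F_\tau=\id$ and action $\psi_\alpha$. By Lemma \ref{lem:action},
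\[
0=\kappa(b)=\Ss\psi_\alpha=-\psi_\alpha .
\]
So $\alpha=0$, which proves the claim.

Put $\Hh:=\Sigma/\Zz$. The equivalence relation is generated by the local diffeomorphisms $R_b:g\mapsto g\,b(s(g))$, with $b$ inessential. So the projection $\Sigma\to\Hh$ is open. It is also locally injective: if $g,g'$ are equivalent and close to a given arrow, then $g^{-1}g'\in\Zz$ is close to a unit, so it is a unit by the claim. The local inverses of the projection form an atlas, whose transition maps are locally of the form $R_b$. The structure maps of $\Hh$ are smooth, because they lift locally to those of $\Sigma$. The source fiber of $\Hh$ over $x$ is the quotient of that of $\Sigma$ by the discrete subgroup $\Zz_x$ of the isotropy group. This group acts freely and properly, so the fiber is Hausdorff. Thus $\Hh$ is an integration of $\fL$.

Finally, every smooth local section $b$ of $s$ with values in $\Zz$ is inessential. Indeed, if $b_0$ is an inessential bisection through $b(x)$, then $b_0^{-1}b=u$ near $x$ by the claim. By Lemma \ref{lem:desc}, an integration $\Gg$ is therefore precontact if and only if $\Kk\subset\Zz$. This happens if and only if $\Sigma\to\Hh$ factors through $\Gg$, i.e.~the identity of $\fL$ integrates to a morphism $\Gg\to\Hh$. In particular, $\Hh$ itself is precontact.
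\end{proof}

\appendix

\section{Periods of Dirac and Poisson manifolds}\label{app}

Let $A\subset TM\oplus T^\ast M$ be a Dirac structure, for instance the graph of a Poisson structure. When $A$ is integrable, its source-simply connected groupoid is presymplectic \cite{BCWZ}, and it is symplectic in the Poisson case. Let $\Per_x\subset\R$ be the group of integrals of the presymplectic form over spheres in the leaf through $x$.

\begin{theorem}
$A$ is integrable if and only if the zero section of $T^\ast M$ has an open neighborhood $U$ with the following property: every smooth local function $f$, with $f(x)\in\Per_x$ and $d_xf\in U$ at all points $x$ of its domain, is locally constant. In particular, $A$ is integrable if $\Per_x=0$ on a dense subset of $M$.
\end{theorem}

\begin{proof}
Let $M'$ be the set where the rank of the anchor is locally constant. It is open, dense, and a union of leaves. Define families of spheres $c$ in $M'$, and their period functions $\lambda_c$, as in Section \ref{sec:per}. Lemma \ref{lem:count} holds for any regular foliation, so it holds on $M'$.

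For $y\in M'$, the group $\Nn_y$ consists of the covectors $d_y\lambda_c$. In the Poisson case this is the variation of area formula of \cite{CF04}. In general, extend the leafwise form to $\Omega\in\Omega^2(M')$. The splitting $X\mapsto(X,i_X\Omega)$ has curvature $R(X,Y)=-d\Omega(X,Y,-)$, with values in the abelian isotropy bundle $N^\ast\Ff$. The differentials $dz^a$ of transverse coordinates are parallel frames of this bundle. For a vector field $Z$ on $B$, the Stokes theorem gives
\[
(Z\lambda_c)(y)=-\int_{S^2}\langle c_\ast Z,c_y^\ast R\rangle .
\]
The functions $\langle c_\ast Z,dz^a\rangle=Z(z^a\circ c)$ are locally constant on $S^2$. So $d_y\lambda_c=-\int c_y^\ast R$, and Theorem \ref{theor:CF}.(4) applies.

By Proposition \ref{prop:dense}, $A$ is integrable if and only if some open neighborhood $U$ of the zero section of $T^\ast M$ contains no non-zero $d_y\lambda_c$. This already gives the last claim. A neighborhood as in the statement clearly has this property. Conversely, let $U$ have this property, and let $f$ satisfy the hypotheses in the statement, with $df\neq0$ somewhere. Apply Lemma \ref{lem:count} and the Baire theorem on $M'\cap\{df\neq0\}$, as in the proof of Theorem \ref{theor:per}. We find that $f$ agrees with some $\lambda_{c^k}$ near a point $y$ of that set. Then $d_y\lambda_{c^k}$ is a non-zero element of $U$, a contradiction.
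\end{proof}

\end{document}
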